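\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\PI}{\mathbf{I}}
\newcommand{\PII}{\mathbf{II}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Ecl}{E^\kappa_{\omega\text{-club}}}

\title{On upper bounds for Borel equivalence relations\\
in the generalized Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cofinal structure of the Borel equivalence relations on
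$\kappa^\kappa$, where $\kappa^{<\kappa}=\kappa>\aleph_0$. The main result,
proved in ZFC, is that no Borel equivalence relation lies above all closed
equivalence relations, or even above those whose classes have at most two
elements. We show that the Borel equivalence relations have the same
cofinality as the trees without $\kappa$-branches, and that ZFC does not
decide whether they all reduce to equality modulo the $\omega$-club filter.
We also prove the Friedman--Stanley jump theorem for $\kappa^\kappa$.
\end{abstract}

\section{Introduction}

A first question about a class of classification problems is whether one of
them is the hardest. If none is, one asks for a scale of problems that
eventually exceeds each member of the class. For Borel equivalence relations
on Polish spaces the answers are known. Friedman and Stanley \cite{FS} proved
that every such relation with at least two classes is strictly below its
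jump, so there is no largest one. Rosendal \cite{R} described a cofinal family
of size $\aleph_1$. The closed equivalence relations all reduce to the
identity, and there is a largest Borel equivalence relation with countable
classes \cite{DJK}. Recently Wang \cite{W} showed that the $F_\sigma$
equivalence relations have no Borel upper bound.

We consider these questions for an uncountable cardinal $\kappa$ with
$\kappa^{<\kappa}=\kappa$, which is fixed throughout. In \cite{FH}, Friedman
and Hyttinen constructed two incomparable Borel equivalence relations on
$\kappa^\kappa$ and showed that the Glimm--Effros dichotomy fails.

Upper bounds are known for some natural subclasses. In \cite{FHK2}, Friedman,
Hyttinen and Kulikov reduced the orbit relations of Borel actions of groups of
size at most $\kappa$ to eventual equality. They also introduced the jump for
$\kappa^\kappa$, and reduced the iterated jumps of the identity to
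$E^\kappa_{\mu\text{-club}}$, equality modulo the $\mu$-club filter. In
\cite{HM}, Hyttinen and Moreno reduced the isomorphism relation of every
classifiable theory to $E^\kappa_{\mu\text{-club}}$. If $V=L$, then every
$\Sigma^1_1$ equivalence relation reduces to it \cite{HK}. To our knowledge, it
has remained open whether there is a largest Borel equivalence relation on
$\kappa^\kappa$, whether Rosendal's theorem generalizes, and whether equality
modulo the $\omega$-club filter bounds the Borel equivalence relations in ZFC.

In this paper we answer these three questions. To every tree $T$ of size at
most $\kappa$ without a $\kappa$-branch we attach a closed equivalence relation
whose classes have at most two elements. If it reduces to a Borel equivalence
relation $E$, then $T$ maps into the tree of attempts to refute the
transitivity of $E$ (Theorem \ref{main}). It follows that these closed
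relations have no Borel upper bound (Corollary \ref{unbounded}). So there is no
largest Borel equivalence relation, no largest closed one, and no largest one
with classes of size at most $\kappa$. We then show that the Borel equivalence
relations and the trees have the same cofinality (Theorem \ref{cofinal}), which
makes the analogue of Rosendal's theorem independent of ZFC. Next we show that,
after adding $\kappa^+$ Cohen subsets of $\kappa$, one of our closed relations
does not reduce to $\Ecl$ (Theorem \ref{club}). Finally, we prove the jump
theorem (Theorem \ref{jump}) by adapting a classical method of Stern \cite{St}
and of Larson and Zapletal \cite{LZ}.

If $A$ and $I$ have size $\kappa$, the basic open subsets of $A^I$ are the sets
$N_s=\{x\mid s\subseteq x\}$, where $s$ is a partial function of size less than
$\kappa$. These spaces and their finite products are homeomorphic to
$\kappa^\kappa$, and we identify them with it when convenient. The intersection
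of fewer than $\kappa$ open sets is open. The Borel sets are generated from the
basic open sets by unions and intersections of $\kappa$ sets; they are closed
under complements. A function is Borel if preimages of open sets are Borel. A
set is meager if it is a union of $\kappa$ nowhere dense sets. We write
$F\leq_B E$ if there is a Borel function $f$ such that
$x\,F\,y\Leftrightarrow f(x)\,E\,f(y)$. For regular $\mu<\kappa$, a $\mu$-club
is an unbounded subset of $\kappa$ closed under suprema of increasing
$\mu$-sequences, and $E^\kappa_{\mu\text{-club}}$ relates two elements of
$\kappa^\kappa$ when they agree on a $\mu$-club.

Let $\TT$ be the class of non-empty trees of size at most $\kappa$ with no
strictly increasing $\kappa$-sequence. We write $T\leq T'$ if there is a
strictly increasing map from $T$ to $T'$. The use of these trees in place of
ordinals in boundedness arguments is due to Mekler and V\"a\"an\"anen
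\cite{MV}.

\section{Games and Category}

In this section we attach a tree to each Borel equivalence relation. We need
witnesses both for equivalence and for inequivalence, and we take them to be
winning strategies in a determined game of length $\omega$. Determinacy is used
in this two-sided way in \cite[Lemma 2.4]{HM} for the Ehrenfeucht--Fra\"iss\'e
game. We start by fixing the language of Baire category.

\begin{definition}
Let $|A|=\kappa$ and $n\in\{1,2\}$. A \emph{frame} is a non-empty set
$\PP\subseteq\bigcup_{\gamma<\kappa}(A^\gamma)^n$, ordered by extension, that
has no maximal elements and is closed under unions of non-empty chains of size
less than $\kappa$. Let $[\PP]$ be the subspace of $(A^\kappa)^n$ consisting of
the points with unboundedly many initial segments in $\PP$.

We say that $p\in\PP$ \emph{ensures} a property if comeager many points of
$[\PP]\cap N_p$ have it. If $g$ is a function on $[\PP]$, then $p$
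\emph{decides} $g$ if it ensures $g=u$ for some $u$.
\end{definition}

The sets $[\PP]\cap N_p$, $p\in\PP$, form a base of $[\PP]$. A recursion of
length $\kappa$ shows that the intersection of $\kappa$ dense open subsets of
$[\PP]$ is dense. The usual proof shows that every Borel set differs from an
open set by a meager set. Hence, if $g:[\PP]\to\kappa^\kappa$ is Borel and
$\xi<\kappa$, the elements of $\PP$ that decide $x\mapsto g(x)\res\xi$ form a
dense set closed under extension. Here we use that there are at most $\kappa$
possible values.

\begin{definition}
Let $(C_s)_{s\in\kappa^{<\omega}}$ be clopen subsets of $X=(\kappa^\kappa)^n$.
For $x\in X$, in the game $G(x)$ the players $\PI$ and $\PII$ alternately choose
ordinals below $\kappa$, producing $e\in\kappa^\omega$. Player $\PII$ wins if
$x\in C_{e\res i}$ for all $i<\omega$. A set of the form
\[
\{x\in X\mid \PII\text{ has a winning strategy in }G(x)\}
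\]
is called a \emph{game set}.
\end{definition}

The games $G(x)$ are determined by the Gale--Stewart theorem. Using a bijection
between $\kappa^{<\omega}$ and $\kappa$, we regard strategies as elements of
$\kappa^\kappa$. Let $W_\PI$ be the set of pairs $(x,\sigma)$ such that $\sigma$
is a winning strategy for $\PI$ in $G(x)$, and define $W_\PII$ likewise.

\begin{lemma}\label{games}
Every Borel set is a game set. For every game set, $W_\PI$ and $W_\PII$ are
closed.
\end{lemma}

\begin{proof}
Clopen sets are game sets. For the intersection of $\kappa$ game sets, add a
first round in which $\PI$ selects the game to be played. For the union, let
$\PII$ select it.

Suppose $\sigma$ is not winning in $G(x)$, and let $e$ be a play in which it
loses. That $e$ follows $\sigma$ depends on countably many values of $\sigma$.
The outcome of $e$ depends on the membership of $x$ in countably many clopen
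sets. So $e$ defeats all pairs in a neighbourhood of $(x,\sigma)$.
\end{proof}

\begin{lemma}\label{strategies}
Let $\PP$ be a frame and $g:[\PP]\to X$ a Borel function. There are Borel
functions $\sigma_\PI,\sigma_\PII:[\PP]\to\kappa^\kappa$ such that for comeager
many $y$, either $(g(y),\sigma_\PI(y))\in W_\PI$ or
$(g(y),\sigma_\PII(y))\in W_\PII$.
\end{lemma}

\begin{proof}
Define Borel sets $L^\xi_s$ for $s\in\kappa^{<\omega}$ and $\xi<\kappa^+$. Let
$L^0_s$ be the set of $y$ such that $g(y)\notin C_{s'}$ for some
$s'\subseteq s$. Take unions at limits, and let
\[
L^{\xi+1}_s=
\begin{cases}
L^\xi_s\cup\bigcup_{\beta<\kappa}L^\xi_{s\cat\beta}&\text{if $\PI$ moves at $s$,}\\
L^\xi_s\cup\bigcap_{\beta<\kappa}L^\xi_{s\cat\beta}&\text{if $\PII$ moves at $s$.}
\end{cases}
\]
There are only $\kappa$ pairs $(p,s)\in\PP\times\kappa^{<\omega}$. So there is
$\xi<\kappa^+$ such that whenever $p$ ensures membership in some $L^\eta_s$, it
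ensures membership in $L^\xi_s$. Then every $L^{\xi+1}_s\setminus L^\xi_s$ is
meager.

For a given $y$, let the rank of $s$ be the least $\eta\leq\xi$ with
$y\in L^\eta_s$, and $\xi+1$ if there is none. Let $\sigma_\PI(y)$ play at $s$
the least $\beta$ that minimizes the rank of $s\cat\beta$. Let $\sigma_\PII(y)$
play the least $\beta$ with $y\notin L^\xi_{s\cat\beta}$, and $0$ if there is
none. Both functions are Borel.

Suppose $y$ belongs to no $L^{\xi+1}_s\setminus L^\xi_s$. If
$y\in L^\xi_\emptyset$, the rank decreases along every play that follows
$\sigma_\PI(y)$ until it reaches $0$, so $\PI$ wins. If
$y\notin L^\xi_\emptyset$, then $y\notin L^\xi_s$ at every position $s$ that
follows $\sigma_\PII(y)$, so $\PII$ wins.
\end{proof}

\begin{definition}\label{tree}
Let $E\subseteq(\kappa^\kappa)^2$ be a game set, with a fixed defining game. The
tree $T(E)$, ordered by extension, consists of the empty tuple and all
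$(u,v,w,a,b,c)\in(\kappa^\gamma)^6$, $\gamma<\kappa$, such that $(u,v,a)$ and
$(v,w,b)$ are initial segments of elements of $W_\PII$, and $(u,w,c)$ is an
initial segment of an element of $W_\PI$.
\end{definition}

\begin{lemma}\label{transitive}
$E$ is transitive if and only if $T(E)\in\TT$.
\end{lemma}

\begin{proof}
Since $W_\PI$ and $W_\PII$ are closed, a $\kappa$-branch yields $x,y,z$ together
with strategies witnessing $x\,E\,y$, $y\,E\,z$ and $\neg(x\,E\,z)$. Conversely,
by determinacy any such $x,y,z$ yield a $\kappa$-branch.
\end{proof}

\section{Linked Pairs}

In this section we construct the closed equivalence relations and prove the main
result. Two sequences will be equivalent when, on a club, each of them names the
initial segments of the other. A sequence may name two candidates at once, but
whenever both of them require an answer it has to move up in a given partial
order. As in the proof that the club filter lacks the Baire property \cite{HS},
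the information placed on the club does not prevent the sequences from being
generic.

Fix a non-empty strict partial order $(M,<)$ of size at most $\kappa$ with no
strictly increasing $\kappa$-sequence, and fix $q_0\in M$. We may assume that
$M\subseteq H_\kappa$. Let
\[
A=\kappa\times[H_\kappa]^{\leq 2}\times M.
\]
Then $|A|=\kappa$ and $A^{<\kappa}\subseteq H_\kappa$. We write a letter
$a\in A$ as $(k(a),O(a),m(a))$ and call its components the \emph{delay}, the
\emph{offer} and the \emph{mark}.

\begin{definition}
Let $s,t\in A^\gamma$ be distinct, where $\gamma\leq\kappa$, and let $\Delta(s,t)$
be the first place at which they differ. Put $\alpha_0=\Delta(s,t)+1$. As long as
$\alpha_i<\gamma$, put
\[
\alpha_{i+1}=\alpha_i+1+\max\{k(s(\alpha_i)),k(t(\alpha_i))\},
\]
and take suprema at limits. The set $C(s,t)$ of \emph{stages} of the pair consists
of those $\alpha_i$ that are at most $\gamma$ and less than $\kappa$.
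\end{definition}

If $\gamma=\kappa$, then $C(s,t)$ is a club. If $\Delta(s,t)<\beta<\gamma$, then
$C(s\res\beta,t\res\beta)=C(s,t)\cap(\beta+1)$.

\begin{definition}
A sequence $s$ is \emph{legal at} $\alpha\in\mathrm{dom}(s)$ if the following
holds. If $O(s(\alpha))=\{u,v\}$, where $u$, $v$ and $s\res\alpha$ are three
distinct elements of $A^\alpha$, then
\[
m(s(\beta))<m(s(\alpha))\quad\text{for all }
\beta\in C(s\res\alpha,u)\cap C(s\res\alpha,v)\cap\alpha.
\]
Two distinct sequences $s,t\in A^\gamma$ are \emph{linked} if for every
$\alpha\in C(s,t)\cap\gamma$, both are legal at $\alpha$,
$t\res\alpha\in O(s(\alpha))$ and $s\res\alpha\in O(t(\alpha))$.

For $x,y\in A^\kappa$, let $x\,F_M\,y$ if $x=y$ or $x$ and $y$ are linked.
\end{definition}

\begin{lemma}\label{closed}
$F_M$ is a closed equivalence relation whose classes have at most two elements.
\end{lemma}

\begin{proof}
The relation is reflexive and symmetric. If $x\neq y$ are not linked, the
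requirement fails at some stage $\alpha$. This failure depends only on
$x\res(\alpha+1)$ and $y\res(\alpha+1)$, which are distinct. So $F_M$ is closed.

It remains to see that no $y$ is linked to two distinct points $x$ and $z$.
Otherwise, let $\alpha$ range over the elements of the club $C(y,x)\cap C(y,z)$
above $\Delta(x,z)$. The sequences $x\res\alpha$, $y\res\alpha$, $z\res\alpha$ are
distinct, and $O(y(\alpha))=\{x\res\alpha,z\res\alpha\}$. By legality, the marks
$m(y(\alpha))$ form a strictly increasing $\kappa$-sequence in $M$, a
contradiction.
\end{proof}

We will use three frames:
\begin{itemize}
\item $\PP_1=A^{<\kappa}$;
\item $\PP_2=\bigcup_{\gamma<\kappa}(A^\gamma)^2$;
\item $\LL$, the set of linked pairs $(s,t)$ of some length $\gamma<\kappa$ with
$\gamma\in C(s,t)$.
\end{itemize}
For $t\in A^{<\kappa}$, let $a_t$ be the letter $(0,\{t\},q_0)$. A letter whose
offer is a singleton never violates legality. So if $(s,t)\in\LL$, then
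$(s\cat a_t,t\cat a_s)\in\LL$. A limit of stages is a stage, so $\LL$ is indeed a
frame. The space $[\LL]$ is the set of linked pairs of length $\kappa$.

\begin{lemma}\label{projection}
Under either projection from $[\LL]$ or $[\PP_2]$ to $A^\kappa$, the preimage of a
comeager set is comeager. For every dense $D\subseteq\PP_1$ closed under
extension, the pairs with both coordinates in $D$ are dense in $\LL$ and in
$\PP_2$.
\end{lemma}

\begin{proof}
The first assertion follows from the second, which is clear for $\PP_2$. Let
$(s,t)\in\LL$ have length $\gamma$. Choose $s'\in D$ extending $s\cat a_t$, and
write its length as $\gamma+1+k$. Let $t'$ be any extension of
$t\cat(k,\{s\},q_0)$ of that length. The stage of $(s',t')$ that follows $\gamma$
is $\gamma+1+k$, so $(s',t')\in\LL$. Now repeat with the coordinates exchanged.
\end{proof}

In particular, whatever $s$ ensures in $\PP_1$, a pair $(s,t)$ in $\LL$ or $\PP_2$
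ensures about its first coordinate, and similarly for the second coordinate.

Next we consider initial segments of a would-be counterexample to the
transitivity of $F_M$.

\begin{definition}
Let $q\in M$. A triple $(s,t,r)$ of sequences of length $\gamma$ is
\emph{$q$-ready} if $(s,t),(t,r)\in\LL$ and $m(t(\beta))<q$ for all
$\beta\in C(s,t)\cap C(t,r)\cap\gamma$.

A \emph{$q$-extension} of such a triple is an extension $(s',t',r')$ of length
$\gamma'>\gamma$ such that $(s',t'),(t',r')\in\LL$, $m(t'(\gamma))=q$, and
$C(s',t')\cap C(t',r')$ has no element strictly between $\gamma$ and $\gamma'$.
\end{definition}

Three distinct sequences of length $1$ form a triple that is $q$-ready for every
$q$. A $q$-extension is $q'$-ready for every $q'>q$. The union of a non-empty chain
of fewer than $\kappa$ $q$-ready triples is $q$-ready.

The next lemma says that one step in $M$ is enough to move any one of the three
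pairs into a given dense set.

\begin{lemma}\label{step}
Let $(s,t,r)$ be $q$-ready.
\begin{enumerate}
\item[(i)] If $(s',r')\in\PP_2$ extends $(s\cat a_t,r\cat a_t)$, there is $t'$ such
that $(s',t',r')$ is a $q$-extension.
\item[(ii)] If $D\subseteq\LL$ is dense, there is a $q$-extension $(s',t',r')$ with
$(s',t')\in D$. There is also one with $(t',r')\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the length of the triple. By readiness, $t\cat(k,\{s,r\},q)$ is
legal at $\gamma$ for every $k<\kappa$.

(i) Write the length of $s'$ as $\gamma'=\gamma+1+k$. Let $t'$ be any extension of
$t\cat(k,\{s,r\},q)$ of length $\gamma'$. Both $(s',t')$ and $(t',r')$ meet the
requirements at $\gamma$, and for both the next stage is $\gamma'$.

(ii) The pair $(s\cat a_t,\ t\cat(0,\{s,r\},q))$ belongs to $\LL$. Extend it to
$(s',t')\in D$, of length $\gamma'=\gamma+1+k$. Let $r'$ be any extension of
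$r\cat(k,\{t\},q_0)$ of length $\gamma'$. The pair $(t',r')$ meets the requirements
at $\gamma$, and its next stage is $\gamma'$. So $(s',t',r')$ is a $q$-extension.
The other case is symmetric.
\end{proof}

For $T\in\TT$, order $T\times 3$ by letting $(\nu,i)<(\nu',j)$ if $\nu<\nu'$, or
$\nu=\nu'$ and $i<j$. This order has no strictly increasing $\kappa$-sequence.

\begin{theorem}\label{main}
Let $T\in\TT$, and let $E$ be an equivalence relation on $\kappa^\kappa$ that is a
game set. If $F_{T\times3}\leq_B E$, then $T\leq T(E)$.
\end{theorem}

\begin{proof}
Let $f$ be a Borel reduction. All $(x,y)\in[\LL]$ satisfy $f(x)\,E\,f(y)$. By Lemma
\ref{closed}, $F_{T\times 3}$ is nowhere dense in $(A^\kappa)^2$, so comeager many
$(x,z)\in[\PP_2]$ satisfy $\neg(f(x)\,E\,f(z))$. By Lemma \ref{strategies} there
are Borel functions $\sigma$ and $\tau$ such that
\begin{align}
(f(x),f(y),\sigma(x,y))&\in W_\PII
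&&\text{for comeager many }(x,y)\in[\LL],\label{yes}\\
(f(x),f(z),\tau(x,z))&\in W_\PI
&&\text{for comeager many }(x,z)\in[\PP_2].\label{no}
\end{align}
For $\xi<\kappa$, let $D_\xi$ be the set of $(s,t)\in\LL$ such that $s$ and $t$ each
decide $f(\cdot)\res\xi$ in $\PP_1$, and $(s,t)$ decides $\sigma(\cdot)\res\xi$.
Define $D'_\xi\subseteq\PP_2$ in the same way, with $\tau$ in place of $\sigma$.
These sets are closed under extension, and they are dense by Lemma
\ref{projection}.

By recursion on $\nu\in T$ we define triples $\rho_\nu$, increasing with $\nu$, such
that $\rho_\nu$ is $(\nu',0)$-ready for every $\nu'>\nu$. If $\nu$ is minimal, start
with three distinct sequences of length $1$. Otherwise start with the union of the
triples attached to the predecessors of $\nu$. In both cases the starting triple is
$(\nu,0)$-ready. Let $\xi=\mathrm{ht}(\nu)+1$, and apply Lemma \ref{step} three
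times:
\begin{enumerate}
\item take a $(\nu,0)$-extension whose first and second coordinates form a pair in
$D_\xi$;
\item take a $(\nu,1)$-extension whose second and third coordinates form a pair in
$D_\xi$;
\item take a $(\nu,2)$-extension whose first and third coordinates form a pair in
$D'_\xi$.
\end{enumerate}
Call the result $\rho_\nu=(s,t,r)$.

Let $u,v,w$ be the values of $f(\cdot)\res\xi$ decided by $s,t,r$. Let $a,b$ be the
values of $\sigma(\cdot)\res\xi$ decided by $(s,t)$ and $(t,r)$, and let $c$ be the
value of $\tau(\cdot)\res\xi$ decided by $(s,r)$. Put $h(\nu)=(u,v,w,a,b,c)$.

By Lemma \ref{projection}, $(s,t)$ ensures $u\subseteq f(x)$, $v\subseteq f(y)$ and
$a\subseteq\sigma(x,y)$. So by \eqref{yes}, $(u,v,a)$ is an initial segment of an
element of $W_\PII$. The same holds for $(v,w,b)$. In the same way, \eqref{no} shows
that $(u,w,c)$ is an initial segment of an element of $W_\PI$. Hence
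$h(\nu)\in T(E)$.

If $\nu<\nu'$, then $\rho_{\nu'}$ extends $\rho_\nu$, so the values decided at $\nu'$
extend those decided at $\nu$. They are also longer. Thus $h$ is strictly
increasing.
\end{proof}

\begin{corollary}\label{unbounded}
For every Borel equivalence relation $E$, there is a closed equivalence relation
$F$, with classes of size at most two, such that $F\nleq_B E$. The same holds for
every equivalence relation $E$ that is a game set.
\end{corollary}

\begin{proof}
We use Kurepa's operation on trees (see \cite{MV}). Let $T$ be the tree of strictly
increasing sequences in $T(E)$ of length less than $\kappa$, ordered by extension.
By Lemma \ref{transitive} and $\kappa^{<\kappa}=\kappa$, we have $T\in\TT$. If
$h:T\to T(E)$ were strictly increasing, then
$\nu_\xi=h(\langle\nu_\eta\mid\eta<\xi\rangle)$ would define a strictly increasing
$\kappa$-sequence in $T(E)$. So $T\nleq T(E)$, and $F=F_{T\times3}$ is as required.
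\end{proof}

\noindent\textbf{Remark.} The relation of $L_{\infty\kappa}$-equivalence, between
structures with domain $\kappa$ in a countable relational vocabulary, is a game set.
Indeed, it is given by the Ehrenfeucht--Fra\"iss\'e game with moves coded by ordinals
\cite[Definition 2.3]{HM}, and being a partial isomorphism is a clopen condition on
the two structures for each map of size less than $\kappa$. For $\kappa>2^{\aleph_0}$,
this relation coincides with isomorphism on the models of a classifiable theory
\cite{Sh}. For such $\kappa$ there is therefore a single closed equivalence relation,
with classes of size at most two, that reduces to the isomorphism relation of no
classifiable theory.

\section{Cofinal Families}

Theorem \ref{main} turns bounds for equivalence relations into bounds for trees. In
this section we go in the other direction and compute the cofinality.

Let $\mathfrak d(\TT)$ be the least size of a cofinal family in $(\TT,\leq)$, and let
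$\mathfrak b(\TT)$ be the least size of an unbounded family. Any $\kappa$ trees are
bounded by their disjoint union, and Kurepa's operation shows that there is no
largest tree. So
\[
\kappa^+\leq\mathfrak b(\TT)\leq\mathfrak d(\TT)\leq2^\kappa.
\]
Every Borel set is $\Pi^0_\alpha$ for some $1\leq\alpha<\kappa^+$. For each such
$\alpha$ there is a $\Pi^0_\alpha$ set
$U\subseteq\kappa^\kappa\times(\kappa^\kappa)^2$ whose sections $U_p$ include all
$\Pi^0_\alpha$ subsets of $(\kappa^\kappa)^2$; see \cite{AM}.

\begin{lemma}\label{upper}
Let $1\leq\alpha<\kappa^+$. There are Borel equivalence relations $E_{\alpha,T}$, for
$T\in\TT$, with the following property. For every $\Pi^0_\alpha$ equivalence relation
$E$ there is $S\in\TT$ such that $E\leq_B E_{\alpha,T}$ whenever $S\leq T$. The
relations $E_{1,T}$ are closed.
\end{lemma}

\begin{proof}
Take $U$ as above. Replace each section by the union of the diagonal and
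$U_p\cap U_p^{-1}$. The set $U$ is still Borel, and it is closed if $\alpha=1$. Its
sections are now reflexive and symmetric, and they include all $\Pi^0_\alpha$
equivalence relations.

Represent $U$ as a game set. For $p\in\kappa^\kappa$, define a tree $S_p$ as in
Definition \ref{tree}, but with the triples replaced by $(p\res\gamma,u,v,a)$,
$(p\res\gamma,v,w,b)$ and $(p\res\gamma,u,w,c)$. As in Lemma \ref{transitive}, $U_p$
is transitive if and only if $S_p\in\TT$. Whether a tuple of length $\gamma$ belongs
to $S_p$ depends only on $p\res\gamma$.

Let $I=\bigcup_{\gamma<\kappa}(\kappa^\gamma)^6$, and fix a surjection
$\pi:\kappa\to T$. Let $Z$ be the set of $(p,h)\in\kappa^\kappa\times\kappa^I$ such
that $\pi\circ h$ is strictly increasing on $S_p$. The set $Z$ is closed, and $U_p$ is
an equivalence relation whenever $(p,h)\in Z$. Let
$(p,h,x)\,E_{\alpha,T}\,(p',h',x')$ if the two triples are equal, or
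\[
(p,h)=(p',h')\in Z\quad\text{and}\quad(x,x')\in U_p.
\]
This is a Borel equivalence relation, and it is closed if $\alpha=1$.

Given $E=U_p$, take $S=S_p$. If $S\leq T$, there is $h$ with $(p,h)\in Z$, and
$x\mapsto(p,h,x)$ is a continuous reduction.
\end{proof}

\begin{theorem}\label{cofinal}
The least size of a $\leq_B$-cofinal family of Borel equivalence relations is
$\mathfrak d(\TT)$. The same holds for the closed equivalence relations. The least
size of a family of closed equivalence relations with no Borel upper bound is
$\mathfrak b(\TT)$.
\end{theorem}

\begin{proof}
Let $T$ range over a cofinal family in $\TT$ of size $\mathfrak d(\TT)$. By Lemma
\ref{upper}, the relations $E_{\alpha,T}$ are cofinal among the Borel equivalence
relations, and the relations $E_{1,T}$ among the closed ones. There are at most
$\kappa^+\cdot\mathfrak d(\TT)=\mathfrak d(\TT)$ of them. Conversely, suppose every
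$F_{T\times3}$ reduces to a member of a family $\mathcal E$ of Borel equivalence
relations. By Theorem \ref{main}, $\{T(E)\mid E\in\mathcal E\}$ is cofinal in $\TT$.

By Lemma \ref{upper}, fewer than $\mathfrak b(\TT)$ closed equivalence relations are
bounded by a single $E_{1,T}$. If $T$ ranges over an unbounded family, then by Theorem
\ref{main} the relations $F_{T\times3}$ have no Borel upper bound.
\end{proof}

From now on we use forcing, and we reinterpret Borel sets and functions by their
codes. A forcing is \emph{$<\kappa$-closed} if every decreasing sequence of length less
than $\kappa$ has a lower bound. We denote by $\Add(\kappa,\lambda)$ the forcing that
adds $\lambda$ Cohen subsets of $\kappa$. The following facts are standard; for the
absoluteness statements see \cite{FHK1,L}.

\begin{fact}\label{absolute}
A $<\kappa$-closed forcing preserves $H_\kappa$ and the stationary subsets of $\kappa$.
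It adds no $\kappa$-branch to a tree in $\TT$, and no point to an empty Borel set.
Hence it preserves inclusions between Borel sets, being a Borel equivalence relation,
and being a Borel reduction between Borel equivalence relations.

Every atomless $<\kappa$-closed forcing of size $\kappa$ is equivalent to
$\Add(\kappa,1)$. The forcing $\Add(\kappa,\lambda)$ has the $\kappa^+$-chain
condition.
\end{fact}

\begin{corollary}
If $2^\kappa=\kappa^+$, there is a cofinal family of $\kappa^+$ Borel equivalence
relations. After forcing with $\Add(\kappa,\kappa^{++})$, there is no such family.
\end{corollary}

\begin{proof}
The first assertion is clear. For the second we need $\mathfrak d(\TT)>\kappa^+$ in the
extension $V[G]$. This is known (see \cite{MV,L}), and we include the argument.

Any $\kappa^+$ trees in $\TT$, coded by subsets of $\kappa$, lie in the model $V'$
generated by some $\kappa^+$ coordinates of $G$. Let $B\subseteq\kappa$ be the Cohen set
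at another coordinate. Let $T_B$ be the tree of closed bounded subsets of $\kappa$
contained in $B$, ordered by end-extension. The set $B$ is costationary in $V[G]$, so
$T_B\in\TT$.

Force with $T_B$ over $V[G]$. The pairs $(b,c)$ with $\mathrm{dom}(b)=\max(c)+1$ form a
dense $<\kappa$-closed subset of $\Add(\kappa,1)*T_{\dot B}$. So the resulting model is a
$<\kappa$-closed extension of $V'$. In it $T_B$ has a $\kappa$-branch, and none of the
given trees has one. Hence $T_B$ is below none of them in $V[G]$.
\end{proof}

\section{The Club Filter}

The relation $\Ecl$ is not Borel, so Corollary \ref{unbounded} does not prevent it from
bounding the Borel equivalence relations. In this section we show that it need not do
so. We take $M=\omega+2$ with its usual order, and keep the notation of Section 3. The
first lemma, a theorem of ZFC, says that the clubs witnessing a reduction cannot be
chosen in a Borel way.

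\begin{lemma}\label{threads}
Let $f:A^\kappa\to\kappa^\kappa$ and $c:[\LL]\to2^\kappa$ be Borel. Suppose that for
comeager many $(x,y)\in[\LL]$, the set $c(x,y)$ is a club, and $f(x)$ and $f(y)$ agree at
all its points of cofinality $\omega$. Then there are $x,z$ such that
$f(x)\,\Ecl\,f(z)$ and $\neg(x\,F_{\omega+2}\,z)$.
\end{lemma}

\begin{proof}
Let $(s,r)\in\PP_2$ have length $\delta$. A \emph{thread of depth $n$} for $(s,r)$ is a
sequence $t$ of some length $\gamma<\delta$ such that $(s\res\gamma,t,r\res\gamma)$ is
$3n$-ready and $s(\gamma)=r(\gamma)=a_t$. The letter $s(\gamma)$ determines $t$, so a pair
has fewer than $\kappa$ threads. A thread for a pair is a thread for all its extensions.

\begin{claim}\label{continue}
Let $t$ be a thread of depth $n$ for a pair $(s,r)$ of length $\delta$. There are an
extension $(s',r')$ and a thread $t'\supseteq t$ of depth $n+1$ for it, of length
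$\gamma'>\delta$, such that both $(s'\res\gamma',t')$ and $(t',r'\res\gamma')$ ensure that
$c$ meets the interval $(\delta,\gamma')$.
\end{claim}

\noindent\textit{Proof of the claim.} By Lemma \ref{step}(i), there is $t_1\supseteq t$ such
that $(s,t_1,r)$ is $(3n+1)$-ready. Let $D$ be the set of $p\in\LL$ that ensure $\beta\in c$
for some $\beta$ strictly between $\delta$ and the length of $p$. This set is dense and closed
under extension. Two applications of Lemma \ref{step}(ii) give a $(3n+3)$-ready extension
$(s_2,t',r_2)$ with $(s_2,t'),(t',r_2)\in D$. Let $s'=s_2\cat a_{t'}$ and
$r'=r_2\cat a_{t'}$. \hfill$\square_{\text{Claim \ref{continue}}}$

\medskip
Fix dense open sets $U_\xi\subseteq A^\kappa$, $\xi<\kappa$, such that for
$x\in\bigcap_\xi U_\xi$, every value of $f(\cdot)(\alpha)$ decided by an initial segment of
$x$ is the true value $f(x)(\alpha)$. We construct a continuous, strictly increasing sequence
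of pairs $(s_\xi,r_\xi)\in\PP_2$, $\xi<\kappa$, of lengths $\gamma_\xi$.

Choose distinct letters $b_0,b_1,b_2$. Let $t_0=\langle b_1\rangle$,
$s_0=\langle b_0,a_{t_0}\rangle$ and $r_0=\langle b_2,a_{t_0}\rangle$. Then $t_0$ is a thread
of depth $0$ for $(s_0,r_0)$. The step from $\xi$ to $\xi+1$ has three parts.
\begin{enumerate}
\item This part is performed only if $\mathrm{cf}(\xi)=\omega$. Choose
$0=\xi_0<\xi_1<\cdots$ with supremum $\xi$. Starting with $t_0$, let $t_{n+1}$ be the
continuation of the depth $n$ thread $t_n$ produced in part 2 of step $\xi_n$. It is a thread
of depth $n+1$ for $(s_{\xi_{n+1}},r_{\xi_{n+1}})$, and its length exceeds $\gamma_{\xi_n}$.
So $t^\xi=\bigcup_n t_n$ has length $\gamma_\xi$, and $(s_\xi,t^\xi,r_\xi)$ is
$\omega$-ready. Append $a_{t^\xi}$ to both $s_\xi$ and $r_\xi$.
\item List the pairs $(t,n)$ such that $t$ is a thread of depth $n$ for $(s_\xi,r_\xi)$. Apply
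Claim \ref{continue} to them one after another, each time extending the current pair, and take
unions at limits. There are fewer than $\kappa$ applications.
\item Extend both sequences to a common length so that each decides $f(\cdot)(\gamma_\xi)$ and
determines a basic open subset of $U_\xi$.
\end{enumerate}
Let $x=\bigcup_\xi s_\xi$ and $z=\bigcup_\xi r_\xi$. They are distinct. They are not linked,
since $1\in C(x,z)$ and $z\res1\notin O(x(1))$.

Suppose $\mathrm{cf}(\xi)=\omega$, and let $\alpha=\gamma_\xi$. Both $(s_\xi,t^\xi)$ and
$(t^\xi,r_\xi)$ ensure that $c$ is unbounded below $\alpha$, and hence that $\alpha\in c$. So
each of these pairs ensures that the $f$-images of its two coordinates agree at $\alpha$.

By Lemma \ref{step}(i), there is $t\supseteq t^\xi$ such that $(s_{\xi+1},t,r_{\xi+1})$ is
$(\omega+1)$-ready. By Lemmas \ref{projection} and \ref{step}(ii), this triple has an
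$(\omega+1)$-extension $(s',t',r')$ in which $t'$ decides $f(\cdot)(\alpha)$. Since
$(s',t')\in\LL$ extends $(s_\xi,t^\xi)$, Lemma \ref{projection} shows that $s'$ and $t'$
decide the same value. In the same way $t'$ and $r'$ decide the same value. The values decided
by $s'$ and $r'$ were already decided by $s_{\xi+1}$ and $r_{\xi+1}$. Therefore
$f(x)(\alpha)=f(z)(\alpha)$.

Thus $f(x)$ and $f(z)$ agree on the $\omega$-club
$\{\gamma_\xi\mid\mathrm{cf}(\xi)=\omega\}$.
\end{proof}

\begin{theorem}\label{club}
After forcing with $\Add(\kappa,\lambda)$, where $\lambda\geq\kappa^+$, the closed equivalence
relation $F_{\omega+2}$ is not Borel reducible to $\Ecl$.
\end{theorem}

\begin{proof}
Suppose $f$ is a reduction in $V[G]$. A code for $f$ is added by $\kappa$ coordinates, so by
enlarging the ground model we may assume that it belongs to $V$. The alphabet $A$ and the frame
$\LL$ are the same in both models.

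Regard $\LL$ as a forcing in $V$, and let $(\dot x,\dot y)$ name the generic linked pair. We
claim that $\LL$ forces the set
\[
\dot S=\{\alpha<\kappa\mid\mathrm{cf}(\alpha)=\omega\text{ and }
f(\dot x)(\alpha)\neq f(\dot y)(\alpha)\}
\]
to be non-stationary. Suppose that $p$ forces it to be stationary. Below $p$, the forcing $\LL$
is equivalent to $\Add(\kappa,1)$. So one coordinate of $G$ yields a generic pair $(x,y)$
extending $p$, such that $V[G]$ is a $<\kappa$-closed extension of $V[x,y]$. The set remains
stationary in $V[G]$, and so it meets every $\omega$-club. This is impossible, because
$x\,F_{\omega+2}\,y$.

Let $\dot C$ name a club disjoint from $\dot S$. In $V$, define a Borel function on $[\LL]$ by
\[
c(x,y)=\{\beta\mid\text{some initial segment of $(x,y)$ in $\LL$ forces }\beta\in\dot C\}.
\]
Let $B$ be the Borel set of pairs for which $c(x,y)$ is a club, and $f(x)$ and $f(y)$ agree at
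its points of cofinality $\omega$. The generic pair is forced to belong to $B$. If $B$ were not
comeager, then for some $p\in\LL$ the set $B\cap N_p$ would be disjoint from an intersection of
$\kappa$ dense open subsets of $[\LL]$. By Fact \ref{absolute} this would remain true after
forcing with $\LL$, but a generic pair extending $p$ belongs to all these sets. So $B$ is
comeager in $V$.

Lemma \ref{threads}, applied in $V$, gives inequivalent $x$ and $z$ whose images agree on an
$\omega$-club. Both properties persist in $V[G]$, a contradiction.
\end{proof}

\begin{corollary}
The statement ``every Borel equivalence relation on $\kappa^\kappa$ is Borel reducible to
$\Ecl$'' is true if $V=L$, and false after forcing with $\Add(\kappa,\kappa^+)$. In particular,
for $\kappa=\aleph_1$ it is independent of $\mathrm{ZFC}+\mathrm{GCH}$.
\end{corollary}

\begin{proof}
If $V=L$, every $\Sigma^1_1$ equivalence relation is Borel reducible to $\Ecl$ \cite{HK}. The rest
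follows from Theorem \ref{club}, since $\Add(\kappa,\kappa^+)$ preserves GCH.
\end{proof}

\section{The Jump}

Corollary \ref{unbounded} gives, for each Borel $E$, some relation that does not reduce to $E$. In
this section we show that the jump is always such a relation. The \emph{jump} of $E$ is the relation
$E^+$ on $(\kappa^\kappa)^\kappa$, identified with $\kappa^{\kappa\times\kappa}$, given by
\[
(x_i)_{i<\kappa}\ E^+\ (y_i)_{i<\kappa}\iff
\{[x_i]_E\mid i<\kappa\}=\{[y_i]_E\mid i<\kappa\}.
\]
It is Borel if $E$ is. We count virtual classes, as Larson and Zapletal \cite[Chapter 2]{LZ} do for
Polish spaces. All forcings in this section are $<\kappa$-closed, so Fact \ref{absolute} applies to
them and to their products.

\begin{definition}
Let $E$ be a Borel equivalence relation. An \emph{$E$-pin} is a pair $(\PP,\tau)$, where $\tau$ is a
$\PP$-name for an element of $\kappa^\kappa$, and $\PP\times\PP$ forces the two interpretations of
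$\tau$ to be $E$-equivalent. Two pins $(\PP,\tau)$ and $(\QQ,\sigma)$ are \emph{equivalent} if
$\PP\times\QQ$ forces $\tau\,E\,\sigma$.
\end{definition}

Forcing with a product of three factors shows that equivalence of pins is transitive. If two pins are
not equivalent, then $\PP\times\QQ$ forces $\neg(\tau\,E\,\sigma)$. Indeed, suppose that $(p,q)$ forces
$\tau\,E\,\sigma$. Given any generic interpretations $\tau_1,\sigma_1$, force further below $(p,q)$ to
obtain $\tau_2,\sigma_2$. Then $\tau_1\,E\,\tau_2\,E\,\sigma_2\,E\,\sigma_1$, so the pins are equivalent.

The next lemma is a version of an argument of Stern \cite{St}.

\begin{lemma}\label{stern}
If $E$ is Borel, the $E$-pins fall into fewer than $\beth_{\kappa^+}$ equivalence classes.
\end{lemma}

\begin{proof}
Consider the formulas built from $\bot$ and the atoms ``$s\subseteq x$'', $s\in\kappa^{<\kappa}$, by
negation and by conjunction of arbitrary sets of formulas. Code the Borel subsets of $(\kappa^\kappa)^2$
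from the sets $N_s\times N_t$ by complements and intersections of $\kappa$ sets. By recursion on the code
of $B$, we define a set $\Phi_B$ of formulas with the following property.
\begin{itemize}
\item[$(*)$] For every $\PP$, $p\in\PP$ and $\PP$-name $\tau$ for an element of $\kappa^\kappa$, there is
$\varphi\in\Phi_B$ such that for every $<\kappa$-closed extension $V[H]$ and $x\in\kappa^\kappa\cap V[H]$,
\[
x\text{ satisfies }\varphi\iff p\text{ forces }(x,\tau)\in B\text{ over }V[H].
\]
\end{itemize}
If $B=N_s\times N_t$, let $\Phi_B$ consist of ``$s\subseteq x$'' and $\bot$. Use the first formula if $p$
forces $t\subseteq\tau$ over $V$, and the second one otherwise.

If $B=\bigcap_{i<\kappa}B_i$, let $\Phi_B$ consist of the conjunctions of subsets of
$\bigcup_i\Phi_{B_i}$. This works because $p$ forces membership in $B$ exactly when it forces membership in
every $B_i$.

If $B$ is the complement of $B'$, let $\Phi_B$ consist of the formulas
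$\bigwedge\{\neg\psi\mid\psi\in\Psi\}$ for $\Psi\subseteq\Phi_{B'}$. This works because $p$ forces membership
in $B$ exactly when no stronger condition forces membership in $B'$.

The cardinal $\beth_{\kappa^+}$ is a strong limit of cofinality $\kappa^+$, so by induction
$|\Phi_B|<\beth_{\kappa^+}$.

Apply $(*)$ to $B=E$ and the trivial condition. Suppose that the same $\varphi$ works for the pins
$(\PP,\tau)$ and $(\QQ,\sigma)$. Let $H$ be $\QQ$-generic and $x=\sigma^H$. Since $(\QQ,\sigma)$ is a pin,
$\QQ$ forces $x\,E\,\sigma$ over $V[H]$. So $x$ satisfies $\varphi$, and $\PP$ forces $x\,E\,\tau$ over $V[H]$.
Hence the two pins are equivalent, and there are at most $|\Phi_E|$ classes.
\end{proof}

Let $v(E)$ be the number of equivalence classes of $E$-pins.

\begin{lemma}\label{count}
Let $E$ and $F$ be Borel equivalence relations. If $F\leq_B E$, then $v(F)\leq v(E)$. Moreover, $v(E^+)$ is at
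least the number of non-empty subsets of $v(E)$.
\end{lemma}

\begin{proof}
By Fact \ref{absolute}, a Borel reduction $f$ remains a reduction in all the extensions considered. So
$(\PP,\tau)\mapsto(\PP,f(\tau))$ sends pins to pins, and inequivalent pins to inequivalent pins.

Let $(\PP_i,\tau_i)$, $i<v(E)$, be pairwise inequivalent $E$-pins. For a non-empty $J\subseteq v(E)$, let
\[
\QQ_J=J^{<\kappa}\times\prod_{i\in J}\PP_i,
\]
where the product has full support. The first factor adds a surjection $e:\kappa\to J$. Let $\sigma_J$ name the
sequence $(\tau_{e(\alpha)})_{\alpha<\kappa}$. Then $(\QQ_J,\sigma_J)$ is an $E^+$-pin. If
$i\in J\setminus J'$, then $\QQ_J\times\QQ_{J'}$ forces that the class of $\tau_i$ occurs in $\sigma_J$ and not
in $\sigma_{J'}$. So these pins are pairwise inequivalent.
\end{proof}

\begin{theorem}\label{jump}
If $E$ is a Borel equivalence relation on $\kappa^\kappa$ with at least two classes, then $E\leq_B E^+$ and
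$E^+\nleq_B E$.
\end{theorem}

\begin{proof}
Constant sequences give $E\leq_B E^+$. Names for points of the ground model show that $v(E)\geq2$. By Lemmas
\ref{stern} and \ref{count} and Cantor's theorem, $v(E^+)>v(E)$. So $E^+\nleq_B E$.
\end{proof}

Let $\mathrm{id}^{\alpha+}$, $\alpha<\kappa^+$, be obtained from the identity on $\kappa^\kappa$ by taking jumps
at successor steps and disjoint unions at limit steps.

\begin{corollary}
The relations $\mathrm{id}^{\alpha+}$, $\alpha<\kappa^+$, form a strictly increasing chain with no Borel upper
bound.
\end{corollary}

\begin{proof}
The chain is strictly increasing by Theorem \ref{jump}. Lemma \ref{count} and induction give
$v(\mathrm{id}^{\alpha+})\geq\beth_\alpha$. A Borel upper bound $E$ would satisfy $v(E)\geq\beth_{\kappa^+}$,
contrary to Lemma \ref{stern}.
\end{proof}

\end{document}
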